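\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\DD}{\mathfrak{D}}

\title{Exact conditions and diffusion coefficients for resonant\\ Turing modes in illuminated CDIMA layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spatial resonance in coupled layers of the CDIMA reaction requires Turing modes at prescribed wave numbers. For non-identical layers the corresponding diffusion coefficients have been found numerically, one case at a time. We solve this problem completely for two layers and two modes of equal height, which includes the Turing--Turing bifurcation. Positive coefficients exist if and only if four explicit inequalities hold, and these do not involve the wave numbers. The coefficients are unique up to interchange of the layers, and are given explicitly in terms of the root of one monotone scalar equation. For $N$ layers, under explicit inequalities of the same kind, any $N$ disjoint bands can be made the exact set of unstable wave numbers. Modes of unequal heights are obtained when the heights are close or the wave numbers are well separated. Finally, we determine the range of light intensity in which a Turing--Turing point is possible.
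\end{abstract}

\section{Introduction}

Diffusion can destabilize a uniform chemical state and produce a stationary pattern with its own wavelength. This mechanism was predicted by Turing \cite{Turing} and observed by Castets \textit{et al.} \cite{Castets}. The chlorine dioxide-iodine-malonic acid (CDIMA) reaction is now a standard setting for its study. It is well described by the model of Lengyel and Epstein \cite{LE}, and Mu\~nuzuri \textit{et al.} \cite{Munuzuri} showed that it can be controlled by visible light.

Two coupled layers can support two wavelengths at once. Yang \textit{et al.} \cite{Yang} found resonant patterns, such as black eyes, when the ratio of the wavelengths is near $\sqrt3:1$, $2:1$ or $3:1$. Berenstein \textit{et al.} \cite{Berenstein} observed two-wavelength patterns in coupled CDIMA gels. To study a given resonance, one must first choose diffusion coefficients that put the peaks of the dispersion curve at the required places.

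Catll\'a \textit{et al.} \cite{Catlla} solved this problem at onset for identical layers, where it forces a special relation between the two coupling strengths. For layers with different diffusion coefficients, Castelino \textit{et al.} \cite{Castelino} wrote the peak conditions as four polynomial equations and solved them numerically for the Brusselator. In their example there are $24$ solutions, of which one mirror pair is positive, and the positive pair was found only in a certain range of coupling. Pal and Banerjee \cite{PB} formulated the corresponding equations for the photosensitive CDIMA model. They solved them numerically for three parameter sets with ratio $3:1$, and simulated the effect of light. These works leave open when a positive solution exists, whether it is unique, and whether other wave numbers can grow faster than the prescribed ones.

General design results do not answer these questions. Villar-Sep\'ulveda \textit{et al.} \cite{VC,VCK} construct diffusion matrices that give an instability at one chosen wavelength. Prescribing all the neutral wave numbers is a multiplicative inverse eigenvalue problem. Friedland \cite{Friedland} proved that such a problem is solvable when all principal minors are non-zero, but the diagonal matrix he obtains is complex, whereas diffusion coefficients must be positive.

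In this paper we answer the three questions for two modes of equal height, with no smallness assumption on the coupling (Theorem \ref{th:two}). We then treat any number of layers (Theorem \ref{th:N}) and modes of unequal heights (Theorem \ref{th:unequal}). These theorems use only the signs and the stability of the Jacobian matrix, so they hold for the Brusselator as well. Lastly, we work out the effect of light on the CDIMA system.

\section{The Model and Method}

The Lengyel--Epstein kinetics with light intensity $w\ge0$ are \cite{LE,Munuzuri}
\[
f(u,v)=a-u-\frac{4uv}{u^2+1}-w,\qquad g(u,v)=\sigma b\Big(u-\frac{uv}{u^2+1}+w\Big).
\]
We couple $N$ layers, $r=1,\dots,N$, through
\begin{equation}\label{model}
\begin{aligned}
\partial_t u_r&=D_{u_r}\Delta u_r+f(u_r,v_r)-\alpha\textstyle\sum_{i}L_{ri}u_i,\\
\partial_t v_r&=\sigma D_{v_r}\Delta v_r+g(u_r,v_r)-\beta\textstyle\sum_{i}L_{ri}v_i .
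\end{aligned}
\end{equation}
Here $\alpha,\beta\ge0$, and $L$ is the Laplacian matrix of the graph of contacts between layers. It is symmetric and positive semidefinite. For two layers $L=\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$, and (\ref{model}) is the system of \cite{PB}. As usual, the wave number $k$ is treated as a continuous variable.

For $a>5w$ the homogeneous steady state is $u_*=a/5-w$, $v_*=a(u_*^2+1)/(5u_*)$. The Jacobian matrix $\mathbf A$ of the kinetics at this state has entries
\begin{equation}\label{jac}
f_u=\frac{4a}{5}\frac{u_*^2-1}{u_*(u_*^2+1)}-1,\quad f_v=\frac{-4u_*}{u_*^2+1},\quad
g_u=\frac{\sigma b}{4}(f_u+5),\quad g_v=\frac{-\sigma b\,u_*}{u_*^2+1}.
\end{equation}
Throughout, we make the usual assumption that the kinetics are of Turing type and stable:
\begin{equation}\label{standing}
f_u>0>g_v,\qquad c:=-f_vg_u>0,\qquad \tau:=f_u+g_v<0,\qquad \det\mathbf A>0 .
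\end{equation}

Put $s=k^2$, $x_r=D_{u_r}>0$, $y_r=\sigma D_{v_r}>0$, $X=\mathrm{diag}(x_r)$ and $Y=\mathrm{diag}(y_r)$. Perturbations with wave number $k$ are governed by $\mathbf F-s\mathbf D$, where
\[
\mathbf F=\begin{bmatrix}f_uI-\alpha L&f_vI\\ g_uI&g_vI-\beta L\end{bmatrix},\qquad
\mathbf D=\begin{bmatrix}X&0\\0&Y\end{bmatrix}.
\]
Let $\Lambda(k)$ be the largest real part of its eigenvalues, and let $\DD(s,\lambda)=\det(\lambda I-\mathbf F+s\mathbf D)$. We call $(k_j,h_j)$ a \emph{Turing mode} if $\Lambda$ has a non-degenerate local maximum of height $h_j$ at $k_j>0$, given by a simple real eigenvalue. With $s_j=k_j^2$, this requires
\begin{equation}\label{peak}
\DD(s_j,h_j)=0,\qquad \partial_s\DD(s_j,h_j)=0 .
\end{equation}
These are the equations solved numerically in \cite{Castelino,PB}.

Our first step is to pass to a symmetric matrix of half the size. For $\lambda>g_v$ define
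\[
W=(\lambda-g_v)I+\beta L+sY,\qquad H(s,\lambda)=(\lambda-f_u)I+\alpha L+sX+cW^{-1}.
\]
We write $\succ0$ and $\succeq0$ for positive definite and positive semidefinite. Then $W\succ0$, and the Schur complement formula gives $\DD=\det W\det H$.

\begin{lemma}\label{lem}
Let $h>\tau/2$ and $s=k^2\ge 0$.
\begin{enumerate}
\item[(i)] Non-real eigenvalues of $\mathbf F-s\mathbf D$ have real part at most $\tau/2$.
\item[(ii)] $h-\Lambda(k)$ has the same sign as the least eigenvalue of $H(s,h)$.
\item[(iii)] If $H(s,h)\succeq0$ has a one-dimensional kernel, then $\partial_\lambda\DD(s,h)>0$. Hence $h$ is a simple eigenvalue, and all the others have smaller real part.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Rescale $v$ so that the off-diagonal blocks of $\mathbf F$ are $\mp\sqrt c\,I$. Let $(\varphi,\psi)$ be an eigenvector, and multiply the two block equations by $\varphi^*$ and $\psi^*$. The imaginary parts give $\mathrm{Im}\lambda\,(|\varphi|^2-|\psi|^2)=0$. The sum of the real parts gives $\mathrm{Re}\lambda\,(|\varphi|^2+|\psi|^2)\le f_u|\varphi|^2+g_v|\psi|^2$. The claim follows.

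(ii) Fix a real $\varphi\ne0$. For $\lambda\ge h$ put $\chi(\lambda)=\varphi^TH(s,\lambda)\varphi$ and $\psi=\sqrt c\,W^{-1}\varphi$. Then
\[
\chi\ge(\lambda-f_u)|\varphi|^2+(\lambda-g_v)|\psi|^2,\qquad \chi'=|\varphi|^2-|\psi|^2 .
\]
Since $\lambda-g_v>\max\{0,f_u-\lambda\}$, we have $\chi'>0$ wherever $\chi\le0$. So $H(s,h)\succeq0$ implies $H(s,\lambda)\succ0$ for all $\lambda>h$. Together with (i) this gives $\Lambda\le h$, with equality exactly when $H(s,h)$ is singular. If instead $H(s,h)$ has a negative eigenvalue, then $H(s,\lambda)$ is singular for some $\lambda>h$, because it is positive definite for large $\lambda$.

(iii) Take $\varphi$ to be a unit null vector. Then $\partial_\lambda\det H$ equals $\chi'(h)>0$ times the product of the non-zero eigenvalues of $H$.
\end{proof}

For a given height $h>\tau/2$ we write
\[
p=f_u-h,\qquad q=h-g_v,\qquad\text{so that}\quad q>\max\{0,p\}.
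\]
We shall use three simple facts. First, $H(s,h)\succ0$ for large $s$. Second,
\begin{equation}\label{zero}
H(0,h)\succ0\iff c>(p-\alpha\ell)(q+\beta\ell)\ \text{ for every eigenvalue $\ell$ of $L$.}
\end{equation}
Third, $\DD(\cdot,h)$ is a polynomial of degree $2N$ with leading coefficient $\det\mathbf D$. Its roots are the eigenvalues of $\mathbf D^{-1}(\mathbf F-hI)$, so their sum is
\begin{equation}\label{trace}
\sum_{r}\Big(\frac{p-\alpha L_{rr}}{x_r}-\frac{q+\beta L_{rr}}{y_r}\Big).
\end{equation}

\section{Analytical Results}

\subsection{Two Layers}

Let $N=2$. Given $0<k_1<k_2$ and $h>\tau/2$, we look for positive diffusion coefficients such that
\begin{equation}\label{problem}
\Lambda(k_1)=\Lambda(k_2)=h,\qquad \Lambda(k)<h\ \text{ for all other }k\ge0 .
\end{equation}
The case $h=0$ is the Turing--Turing point. Put $P=p-\alpha$ and $Q=q+\beta$. The solution is expressed through the constants
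\begin{gather*}
\hat\alpha=\frac{\alpha}{P},\qquad \hat\beta=\frac{\beta}{Q},\qquad \hat c=\frac{c}{PQ},\qquad \gamma=\hat c-1,\qquad \omega=\hat\beta-\hat\alpha,\\
m=\gamma+\hat\alpha^2,\qquad n=\gamma+\hat\beta^2,\qquad B=\gamma+\hat\alpha\hat\beta,\qquad E=\sqrt{B^2-\omega^2},\qquad G=B+E,\\
S=\sqrt E\Big(\frac{k_1}{k_2}+\frac{k_2}{k_1}\Big),\qquad \Gamma_*=2\hat cG,\qquad z_0=\sqrt{\frac nm},\qquad z_\pm=\frac{B+\gamma G\pm G\sqrt{\gamma\hat c}}{m},
\end{gather*}
and the following functions of $z>0$:
\begin{gather*}
\Gamma=mz+\frac nz+2E,\qquad \Theta=mz-\frac nz,\qquad
\Pi=\Big(\hat\alpha-\frac\omega G\Big)\sqrt z+\Big(\hat\beta+\frac\omega G\Big)\frac1{\sqrt z},\\
\Psi=\frac{\Theta^2}{\Gamma}\Big(\frac2G+\frac{\Pi^2}{\Gamma_*-\Gamma}\Big).
\end{gather*}

\begin{theorem}\label{th:two}
Let $(\alpha,\beta)\neq(0,0)$, $h>\tau/2$ and $0<k_1<k_2$. Positive diffusion coefficients satisfying (\ref{problem}) exist if and only if
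\begin{equation}\label{crit}
\alpha<p\qquad\text{and}\qquad c>(p-j\alpha)(q+j\beta)\quad\text{for }j=0,1,2 .
\end{equation}
They are unique up to interchange of the layers, and are found as follows. The function $\Psi$ increases strictly from $0$ on $(z_0,z_+)$. Let $z$ be the root of
\begin{equation}\label{scalar}
\Psi(z)=S^2
\end{equation}
in this interval. If there is no root, which can happen only when $\Pi(z_+)=0$, let $z=z_+$. Then
\begin{equation}\label{formula}
D_{u_{1,2}}=\frac{P}{k_1k_2}\sqrt{\frac Ez}\;e^{\pm\theta},\qquad
D_{v_{1,2}}=\frac{Q}{\sigma k_1k_2}\sqrt{Ez}\;e^{\pm\phi},
\end{equation}
where the real pair $(\theta,\phi)$ is determined, up to a common sign, by
\[
\cosh\theta=\frac{S(mz+E)}{\Theta\sqrt z},\qquad \cosh\phi=\frac{S(n+Ez)}{\Theta\sqrt z},\qquad
\cosh(\theta+\phi)=\frac{GS^2\Gamma}{\Theta^2}-1 .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: a polynomial identity.} We claim that (\ref{problem}) is equivalent to
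\begin{equation}\label{square}
H(0,h)\succ0,\qquad \DD(s,h)=\DD(0,h)\,(1-s/s_1)^2(1-s/s_2)^2 .
\end{equation}
If (\ref{problem}) holds, Lemma \ref{lem} shows that $H(0,h)\succ0$, and that the quartic $\DD(\cdot,h)$ is non-negative for $s\ge0$ and vanishes at $s_1$ and $s_2$. This gives (\ref{square}).

Conversely, (\ref{square}) gives $H\succ0$ on $[0,s_1)$ and on $(s_2,\infty)$. On $(s_1,s_2)$ the $2\times2$ matrix $H$ has positive determinant, so it is definite. If it were negative definite, continuity would give $H=0$ at both $s_1$ and $s_2$. But its off-diagonal entry $-\alpha+c\beta/\det W$ is strictly decreasing in $s$ if $\beta>0$, and is a non-zero constant if $\beta=0$. Hence $H\succ0$ on $(s_1,s_2)$, and Lemma \ref{lem} gives (\ref{problem}).

By (\ref{trace}), the identity in (\ref{square}) forces $P>0$. By (\ref{zero}), $H(0,h)\succ0$ is the same as the cases $j=0,2$ of (\ref{crit}). From now on we assume these three necessary conditions. After division by $PQ$, the last two read $B\pm\omega>0$. Thus $E,G>0$, and
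\begin{equation}\label{ids}
\omega^2=G(B-E),\qquad m+n=2B+\omega^2,\qquad mn=B^2+\gamma\omega^2=E^2+\hat c\,\omega^2 .
\end{equation}
In particular $m,n>0$.

\emph{Step 2: comparison of coefficients.} Positive coefficients can be written uniquely as
\[
x_{1,2}=P\kappa z^{-1/2}e^{\pm\theta},\qquad y_{1,2}=Q\kappa z^{1/2}e^{\pm\phi},\qquad \kappa,z>0 .
\]
Interchanging the layers changes the signs of $\theta$ and $\phi$. Put $U=\sqrt z\cosh\theta$, $V=\cosh\phi/\sqrt z$ and $C=\cosh(\theta+\phi)$. The addition formula for $\cosh$ gives
\begin{equation}\label{add}
(C-UV)^2-(U^2/z-1)(zV^2-1)=0 .
\end{equation}
With $M=pI-\alpha L-sX$ we have $\DD(s,h)=c^2-c\,\mathrm{tr}(MW)+\det M\det W$. In terms of $\hat s=\kappa s$ this is
\begin{multline*}
\frac{\DD(s,h)}{P^2Q^2}=\hat s^4-2(U-V)\hat s^3+\Big[(\hat c-m)z+\frac{\hat c-n}{z}-4UV+2\hat cC\Big]\hat s^2\\
-2\Big(mzV-\frac{nU}{z}\Big)\hat s+E^2 .
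\end{multline*}
So (\ref{square}) holds exactly when $\kappa=\sqrt E/(k_1k_2)$ and this quartic equals $(\hat s^2-S\hat s+E)^2$. The odd powers give $U-V=S$ and $(mz+E)V=(n/z+E)U$. As $U,V,S>0$, these two equations are equivalent to
\begin{equation}\label{UV}
z>z_0,\qquad U=\frac{S(mz+E)}{\Theta},\qquad V=\frac{S(n/z+E)}{\Theta}.
\end{equation}
The coefficient of $\hat s^2$ then gives
\begin{equation}\label{mid}
\hat c\,(z+1/z+2C)=\Gamma+(U+V)^2 .
\end{equation}

\emph{Step 3: factorization.} Put $\zeta=S^2\Gamma/\Theta^2>0$. From (\ref{ids}) and (\ref{UV}),
\begin{equation}\label{prod}
\begin{gathered}
(U+V)^2=\zeta\Gamma,\qquad UV=\zeta\Big(E+\frac{\hat c\,\omega^2}{\Gamma}\Big),\\
\frac{U^2}{z}+zV^2=\zeta\Big(2B+\omega^2-\frac{\hat c\,\omega^2(z+1/z)}{\Gamma}\Big).
\end{gathered}
\end{equation}
The left side of (\ref{add}) is $C^2-1-2CUV+U^2/z+zV^2$. By (\ref{mid}) and (\ref{prod}) it equals
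\begin{equation}\label{factor}
C^2-1+2(B-EC)\zeta-\omega^2\zeta^2=\big(C+1-G\zeta\big)\big(C-1+(B-E)\zeta\big).
\end{equation}
Since $C\ge1$ and $B\ge E$, the second factor vanishes only if $C=1$ and $\omega=0$. In that case $\Gamma=B(z+1/z+2)$. As $(U+V)^2\ge z+1/z+2$, equation (\ref{mid}) then gives $\hat c\ge1+B=\hat c+\hat\alpha^2$. This forces $\alpha=\beta=0$, which is excluded. Therefore
\begin{equation}\label{C}
C=G\zeta-1 .
\end{equation}
With (\ref{C}), equation (\ref{mid}) becomes $(\Gamma_*-\Gamma)\zeta=K$, where
\begin{equation}\label{K}
K:=(\hat\alpha^2-1)z+\frac{\hat\beta^2-1}{z}+2(\hat c+E)=\frac2G(\Gamma_*-\Gamma)+\Pi^2 .
\end{equation}
To check the last equality, compare the coefficients of $z$, $1/z$ and $1$, using $m+\hat\alpha\omega=n-\hat\beta\omega=B$ and $\omega^2=G(B-E)$.

\emph{Step 4: reduction to one unknown.} We claim that the solutions, up to interchange of the layers, correspond one-to-one to the numbers $z$ with
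\begin{equation}\label{zcond}
z>z_0,\qquad \Gamma\le\Gamma_*,\qquad \zeta\ge\frac2G,\qquad (\Gamma_*-\Gamma)\Big(\zeta-\frac2G\Big)=\Pi^2 .
\end{equation}
We shall use the relation $E+\hat c\,\omega^2/\Gamma_*=G/2$, which follows from (\ref{ids}).

Take a solution. The third condition is $C\ge1$, and the first and fourth were shown above. Suppose $\Gamma>\Gamma_*$. Then $\zeta=2/G$ and $\Pi=0$. The latter requires $\omega\ne0$, because $\omega=0$ gives $\Pi=\hat\alpha(\sqrt z+1/\sqrt z)>0$. Now (\ref{prod}) gives $\cosh\theta\cosh\phi=UV<1$, which is impossible.

Conversely, let $z$ satisfy (\ref{zcond}), and define $U,V,C$ by (\ref{UV}) and (\ref{C}). Then (\ref{mid}) holds by (\ref{K}), and (\ref{add}) holds by (\ref{factor}). The positive numbers $U/\sqrt z$ and $V\sqrt z$ have product at least $1$ by (\ref{prod}). By (\ref{add}) they do not lie on strictly opposite sides of $1$. Hence both are at least $1$, and they can be written as $\cosh\theta$ and $\cosh\phi$. By (\ref{add}) the signs can be chosen so that $\sinh\theta\sinh\phi=C-UV$, and this fixes $(\theta,\phi)$ up to a common sign. The claim follows, together with the formulae in the theorem.

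\emph{Step 5: the remaining inequality.} For $z\ge z_0$, the function $\Gamma$ increases strictly from $2\sqrt{mn}+2E$ to infinity. Also
\[
\Gamma_*-2E=2(B+\gamma G),\qquad (B+\gamma G)^2-mn=\gamma\hat c\,G^2 .
\]
So the first two conditions in (\ref{zcond}) are compatible if and only if $\gamma>0$, which is the case $j=1$ of (\ref{crit}). They then mean $z_0<z\le z_+$, and we have
\[
z(\Gamma_*-\Gamma)=m(z_+-z)(z-z_-),\qquad z_-z_+=z_0^2 .
\]

\emph{Step 6: monotonicity.} On $(z_0,z_+)$, (\ref{K}) gives $K>0$ and $\Psi=\Theta^2K/[\Gamma(\Gamma_*-\Gamma)]$.

If $\hat\alpha>1$, then $K$ is increasing, since $\hat\beta<1$. The positive functions $1/(\Gamma_*-\Gamma)$ and $\Theta^2/\Gamma=\Gamma-4E-4\hat c\,\omega^2/\Gamma$ are strictly increasing, and hence so is $\Psi$.

If $\hat\alpha\le1$, write $\Psi=\Psi_1\Psi_2$ with the positive factors
\[
\Psi_1=\frac{zK}{m(z_+-z)},\qquad \Psi_2=\frac{\Theta^2}{(z-z_-)\Gamma}.
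\]
Expanding the quadratic $zK$ about $z_+$ gives
\[
m\Psi_1=\frac{z_+\Pi(z_+)^2}{z_+-z}+\text{constant}-(1-\hat\alpha^2)(z_+-z),
\]
which is non-decreasing. Next, $z_-<z_0^2/z$ gives $z/(z-z_-)<mz/\Theta$. Therefore
\[
\frac{z\Psi_2'}{\Psi_2}=\frac{2(mz+n/z)}{\Theta}-\frac{z}{z-z_-}-\frac{\Theta}{\Gamma}
>\frac{mz+2n/z}{\Theta}-\frac\Theta\Gamma>0 .
\]
So in both cases $\Psi$ increases strictly from $\Psi(z_0)=0$.

For $z_0<z<z_+$, the conditions (\ref{zcond}) are equivalent to (\ref{scalar}). If $\Pi(z_+)\ne0$, then $z_+$ does not satisfy (\ref{zcond}) and $\Psi\to\infty$ at $z_+$, so exactly one $z$ satisfies (\ref{zcond}). If $\Pi(z_+)=0$, then $\Psi$ tends to the finite value $\Psi_+=2\Theta(z_+)^2/(G\Gamma_*)$. In this case (\ref{scalar}) has a root exactly when $S^2<\Psi_+$, while $z_+$ satisfies (\ref{zcond}) exactly when $S^2\ge\Psi_+$. Again there is exactly one $z$.
\end{proof}

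The criterion (\ref{crit}) does not contain $k_1$ or $k_2$. Thus, for given kinetics, couplings and height, either every wavelength ratio can be obtained or none can.

Theorem \ref{th:two} explains the numerical findings of \cite[Section 5]{Castelino}. There $p=8$, $q=9$, $c=81$, $\beta=1$, $k_2=1$ and $k_1^2=2-\sqrt3$. One mirror pair of positive solutions was found for $0.32\le\alpha\le7.99$, and none for $\alpha\le0.31$ or $\alpha\ge8$. Condition (\ref{crit}) gives the exact range, valid for every ratio:
\[
\frac7{22}<\alpha<8 .
\]
The coefficients printed there for $\alpha=1$ are $x=(1.6046,\,9.8682)$ and $y=(4.6663,\,25.448)$. They correspond to $z\approx1.917$, and on substitution both sides of (\ref{scalar}) are approximately $0.996$.

\subsection{Several Layers}

Let $N$ be arbitrary, and let $\ell_{\max}$ be the largest eigenvalue of $L$. We call a height $h>\tau/2$ \emph{admissible} if
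\begin{equation}\label{adm}
\alpha L_{rr}<p\ \text{ for all } r,\qquad c>(p-\alpha\ell)(q+\beta\ell)\ \text{ for all }\ell\in[0,\ell_{\max}].
\end{equation}
This condition often simplifies. If $\beta\le\alpha$, then $(p-\alpha\ell)(q+\beta\ell)\le pq$ for $\ell\ge0$, because $p<q$. Also $c-pq=h^2-\tau h+\det\mathbf A$, which is positive for $h\ge0$. Hence
\begin{equation}\label{simple}
\text{for $\beta\le\alpha$ and $h\ge0$, (\ref{crit}) and (\ref{adm}) both reduce to }\ \alpha\max_rL_{rr}+h<f_u .
\end{equation}

We need one consequence of admissibility. Let $J\subseteq J'$ be sets of layers, and let subscripts denote principal submatrices. Consider the principal submatrix of $hI-\mathbf F$ on the variables $u_r$ $(r\in J)$ and $v_r$ $(r\in J')$. Its $v$-block is positive definite, and the Schur complement of this block satisfies
\begin{equation}\label{minor}
\alpha L_J-pI+c\big[(qI+\beta L_{J'})^{-1}\big]_J\ \succeq\ \alpha L_J-pI+c\,(qI+\beta L_J)^{-1}\ \succ\ 0 .
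\end{equation}
The first inequality is the standard one $(W^{-1})_J\succeq(W_J)^{-1}$ for $W\succ0$. The second holds because the eigenvalues of $L_J$ lie in $[0,\ell_{\max}]$. So all these principal minors are positive.

\begin{theorem}\label{th:N}
Let $h$ be admissible, and let $[k_j^-,k_j^+]$, $j=1,\dots,N$, be disjoint intervals in $(0,\infty)$, some of which may be single points. Then there are positive diffusion coefficients for which $\Lambda>h$ inside these intervals, $\Lambda=h$ at their end points, and $\Lambda<h$ for all other $k\ge0$.
\end{theorem}

The proof uses topological degree, a tool applied to complex inverse eigenvalue problems in \cite{Friedland,Alexander}. Here we must also keep the solutions positive and control the signature of $H$.

\begin{proof}
Put $s_j^\pm=(k_j^\pm)^2$ and $T(s)=\prod_j(1-s/s_j^-)(1-s/s_j^+)$. Replace $L$ by $\varepsilon L$ with $0\le\varepsilon\le1$; this preserves (\ref{adm}). Let $\Phi_\varepsilon(\mathbf D)\in\mathbb R^{2N}$ be the vector of coefficients of $s,\dots,s^{2N}$ in $\DD(s,h)-\DD(0,h)T(s)$. Here $\DD(0,h)$ is positive and does not depend on $\mathbf D$. Let $Z$ be the zero set of $\Phi$ in $[0,1]\times(0,\infty)^{2N}$. On $Z$ we have $H(s,h)\succ0$ for $s\ge0$ below the first root of $T$ and beyond its last root.

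\emph{Step 1: $Z$ is compact.} The leading coefficient shows that $\det\mathbf D$ is bounded on $Z$. So it suffices to bound the least diagonal entry $d$ of $\mathbf D$ away from zero. Suppose $d\to0$ along a sequence in $Z$. Passing to a subsequence, $\varepsilon$ converges and $d\,\mathbf D^{-1}$ converges to a non-zero diagonal matrix $\mathbf E$. The eigenvalues $ds_j^\pm$ of $d\,\mathbf D^{-1}(\mathbf F-hI)$ tend to zero, so $\mathbf E(\mathbf F-hI)$ is nilpotent. Hence the principal minor of $hI-\mathbf F$ on the support of $\mathbf E$ vanishes.

By (\ref{minor}), this support contains $u_r$ but not $v_r$, for some $r$. Thus $x_r\to0$ and $y_r/x_r\to\infty$. Let $P_r=p-\alpha L_{rr}>0$ and take $s=P_r/(2x_r)$, which tends to infinity. Since $W\succeq sY$,
\[
H_{rr}(s,h)\le-\frac{P_r}{2}+\frac{c}{sy_r}\longrightarrow-\frac{P_r}{2}<0 .
\]
This contradicts $H\succ0$ beyond the last root of $T$.

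\emph{Step 2: the required solutions.} Let $Z^*$ be the part of $Z$ on which $H(s,h)\succ0$ in every gap between consecutive intervals $[s_j^-,s_j^+]$. On $Z$ the matrix $H$ is non-singular in the gaps. Its signature is therefore constant in each gap, and locally constant on $Z$. So $Z^*$ is open and closed in $Z$. At a point of $Z^*$, $H$ is singular and semidefinite at the end points, and $\det H<0$ inside the intervals. By Lemma \ref{lem}, any point of $Z^*$ with $\varepsilon=1$ proves the theorem.

\emph{Step 3: the degree.} At $\varepsilon=0$ the matrix $H$ is diagonal, and
\[
\DD(s,h)=\prod_r\big[c-pq+(qx_r-py_r)s+x_ry_rs^2\big].
\]
A solution belongs to $Z^*$ exactly when every factor is positive in every gap. This means that the two roots of each factor are the end points of one interval. The map $(x,y)\mapsto(qx-py,\,xy)$ is a diffeomorphism of $(0,\infty)^2$ onto $\mathbb R\times(0,\infty)$. So there are exactly $N!$ such solutions, one for each assignment of intervals to layers.

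These zeros of $\Phi_0$ are non-degenerate. Indeed, the factors are pairwise coprime. If the first variation of their product vanishes, each factor must divide its own variation, and that variation is then zero because it has no constant term. The zeros also have the same Jacobian determinant, since a permutation of the layers leaves $\Phi_0$ unchanged and is an even permutation of the $2N$ unknowns. Their total degree is therefore $\pm N!$.

By Steps 1 and 2, $Z^*$ has a relatively open neighbourhood in $[0,1]\times(0,\infty)^{2N}$ whose closure is compact and meets $Z$ only in $Z^*$. There are no zeros on its boundary, so by homotopy invariance \cite{Deimling} the degree of $\Phi_\varepsilon$ on its slices does not depend on $\varepsilon$. The degree at $\varepsilon=1$ is thus $\pm N!\neq0$, and a solution exists.
\end{proof}

The theorem is sharp in two respects. First, suppose $\Lambda(0)<h$. Each component of $\{k:\Lambda(k)\ge h\}$ accounts for at least two positive roots of $\DD(\cdot,h)$, counted with multiplicity. So $N$ layers can never give more than $N$ bands. Second, if there are $N$ bands, then all the roots are positive, and (\ref{trace}) forces $\alpha L_{rr}<p$ for some $r$. Hence, when all $L_{rr}$ are equal (as for a ring of layers), $\beta\le\alpha$ and $h\ge0$, the inequality in (\ref{simple}) is necessary as well as sufficient.

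\subsection{Modes of Unequal Heights}

The resonances studied in \cite{Yang,PB} involve one growing and one weakly damped mode, so that $h_2<0<h_1$. The admissible heights form an open set. The next result therefore provides such modes, with any exact wavelength ratio, whenever $h=0$ is admissible.

\begin{theorem}\label{th:unequal}
There are positive diffusion coefficients for which $(k_1,h_1),\dots,(k_N,h_N)$ are all Turing modes in each of the following cases.
\begin{enumerate}
\item[(a)] The wave numbers $0<k_1<\dots<k_N$ are arbitrary, $h$ is admissible, and $|h_j-h|<\delta$ for all $j$. Here $\delta>0$ depends on $h$ and the wave numbers.
\item[(b)] The heights $h_1,\dots,h_N$ are arbitrary admissible numbers, and $k_{j+1}/k_j>\rho$ for all $j$. Here $\rho$ depends on the heights.
\end{enumerate}
Both constants also depend on the kinetics and the coupling.
\end{theorem}

\begin{proof}
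(a) Take $k_j^\pm=k_j$ in the proof of Theorem \ref{th:N}, and let $Z_1^*$ be the slice of $Z^*$ at $\varepsilon=1$. At a point of $Z_1^*$, the eigenvalues of the symmetric matrix $H(s,h)$ are non-negative and can be chosen analytic in $s$ \cite{Kato}. Each one that vanishes at $s_j$ does so to at least second order. As the root $s_j$ is exactly double, the kernel is one-dimensional, and Lemma \ref{lem}(iii) applies.

By compactness we can choose $\delta>0$ and a small neighbourhood $\Omega$ of $Z_1^*$, with no other zeros of $\Phi_1$ in its closure, such that the following holds. For $\mathbf D\in\Omega$ and $|\lambda-h|<\delta$, both $\partial_\lambda\DD(s_j,\lambda)$ and $\partial_s^2\DD(s_j,\lambda)$ are positive, and all but one of the eigenvalues of $\mathbf F-s_j\mathbf D$ have real part below $h-\delta$. Any solution of (\ref{peak}) in $\Omega$ with $|h_j-h|<\delta$ then gives Turing modes, since $d^2\Lambda/ds^2=-\partial_s^2\DD/\partial_\lambda\DD<0$ at each $s_j$.

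When all $h_j=h$, the left sides of (\ref{peak}) are obtained from $\Phi_1$ by a linear map. This map is invertible by Hermite interpolation. So the degree of (\ref{peak}) on $\Omega$ is $\pm N!$. The degree is unchanged for $h_j$ close to $h$, and a solution exists once $\delta$ is reduced.

(b) We separate the scales of the layers, in the spirit of Fisher and Fuller \cite{FF}. Put $x_r=\bar x_r/s_r$, $y_r=\bar y_r/s_r$ and $\epsilon_r=s_r/s_{r+1}$. Define
\[
\DD_j(\eta)=\DD(\eta s_j,h_j)\Big/\prod_{r<j}(\eta s_jx_r)(\eta s_jy_r).
\]
The equations (\ref{peak}) become $\DD_j(1)=\DD_j'(1)=0$. Dividing the rows of the layers $r<j$ by the corresponding factors shows that $\DD_j$ is smooth in $\epsilon$ up to $\epsilon=0$. At $\epsilon=0$,
\[
\DD_j(\eta)=d_0+(d_1\bar x_j+d_2\bar y_j)\eta+d_3\bar x_j\bar y_j\eta^2 .
\]
Here $d_0$ is the principal minor of $h_jI-\mathbf F$ on the layers $j,\dots,N$. The minors $d_1,d_2,d_3$ are obtained from it by deleting $u_j$, $v_j$, and both, respectively.

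By (\ref{minor}), $d_0,d_1,d_3>0$. The Schur complement belonging to $d_2$ has the negative diagonal entry $\alpha L_{jj}-f_u+h_j$, and the complementary block is positive definite by (\ref{minor}). So $d_2<0$. At $\epsilon=0$ the equations therefore decouple into
\[
d_1\bar x_j+d_2\bar y_j=-2d_0,\qquad d_3\bar x_j\bar y_j=d_0 ,
\]
and each pair has one positive solution, which is non-degenerate. The implicit function theorem continues this solution to small $\epsilon$, with $\DD_j''(1)>0$.

It remains to see that $h_j$ is the leading eigenvalue. Delete row and column $j$ of $H(s_j,h_j)$. As $\epsilon\to0$, the diagonal entries with $r<j$ tend to $+\infty$ and all other entries stay bounded. The block with $r>j$ stays uniformly positive definite, by the inequalities used in (\ref{minor}). So the reduced matrix is positive definite for small $\epsilon$. Since $\det H(s_j,h_j)=0$, the full matrix is semidefinite with a one-dimensional kernel. Lemma \ref{lem}(iii) and $\partial_s^2\DD(s_j,h_j)>0$ now show that $(k_j,h_j)$ is a Turing mode.
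\end{proof}

\subsection{Effect of Light Intensity}

We return to the CDIMA kinetics (\ref{jac}), and consider intensities for which (\ref{standing}) holds. In particular $u_*>1$. Take two layers with $\beta\le\alpha$ and $\alpha>0$. By Theorem \ref{th:two} and (\ref{simple}), a Turing--Turing point with any given wavelength ratio exists if and only if
\begin{equation}\label{window}
(1+\alpha)\,u_*(u_*^2+1)<\frac{4a}{5}(u_*^2-1),\qquad u_*=\frac a5-w .
\end{equation}
This inequality does not involve $b$, $\sigma$, $\beta$ or the ratio. The derivative of $f_u$ with respect to $u_*$ has the sign of $1+4u_*^2-u_*^4$. So $f_u$ has a single maximum, at $u_*=\sqrt{2+\sqrt5}$, and (\ref{window}) defines an interval of intensities.

In (\ref{window}) the diffusion coefficients are adjusted to each $w$. When they are held fixed, dim and bright light act in opposite directions.

\begin{proposition}\label{prop}
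Fix $N$, the couplings, the diffusion coefficients and $k>0$. Let (\ref{standing}) hold at two intensities $w<w'$.
\begin{enumerate}
\item[(i)] If $u_*^3-u_*\ge8a/5$ at $w'$, then $\Lambda(k)\ge0$ at $w$ implies $\Lambda(k)>0$ at $w'$.
\item[(ii)] If $u_*\le\sqrt{2+\sqrt5}$ at $w$, then $\Lambda(k)\le0$ at $w$ implies $\Lambda(k)<0$ at $w'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $h=0$, so that $c=q(p+5)$ by (\ref{jac}). The matrices $M_1=\alpha L+sX$ and $M_2=\beta L+sY$ are positive definite and independent of $w$, and
\[
H(s,0)=5I+M_1-(p+5)(I+qM_2^{-1})^{-1}.
\]
Inversion reverses the order of positive definite matrices. So the least eigenvalue of $H(s,0)$ has the same sign as that of
\begin{align*}
R&=I+qM_2^{-1}-(p+5)(5I+M_1)^{-1}\\
&=M_1(5I+M_1)^{-1}+qM_2^{-1}-p\,(5I+M_1)^{-1}.
\end{align*}
Since $u_*>1$, $q$ increases with $w$. In case (ii), $p$ decreases, so $R$ increases strictly. In case (i), the function
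\[
\frac{\sigma b\,p}{q}=\frac{4a}{5}\big(1-u_*^{-2}\big)-u_*-u_*^{-1}
\]
has derivative $(u_*^3-u_*-8a/5)/u_*^3\ge0$ with respect to $w$, so $R/q$ decreases strictly. Lemma \ref{lem}(ii) gives both claims.
\end{proof}

Consider the parameter values of \cite{PB}, namely $a=18$, $\sigma=9$, $b=1.5$ and $\alpha=\beta$. Then
\[
-\tau=1+\frac{14.4-0.9u_*^2}{u_*(u_*^2+1)}>0\qquad\text{for }0\le w<3.6,
\]
so (\ref{standing}) holds whenever $f_u>0$.

\emph{Strong coupling} $(\alpha=1)$. Condition (\ref{window}) is $u_*^3-7.2u_*^2+u_*+7.2<0$. A $3:1$ Turing--Turing point, and one of every other ratio, exists exactly for $0\le w<w_c$, where $w_c\approx2.420$.

\emph{Weak coupling} $(\alpha=0.1)$. The condition is $1.1u_*^3-14.4u_*^2+1.1u_*+14.4<0$, and the threshold is $w_c\approx2.513$.

Light can also be necessary. In the dark $f_u=847/349\approx2.427$, whereas the maximum of $f_u$ is about $3.324$, attained at $w\approx1.542$. For couplings between these two values of $f_u$, no choice of diffusion coefficients gives a Turing--Turing point in the dark, but every ratio can be obtained under suitable illumination.

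For fixed diffusion coefficients, Proposition \ref{prop} shows that the set of unstable wave numbers can only grow with the intensity up to $w\approx0.426$, and can only shrink beyond $w\approx1.542$. The stabilization thresholds $w=2.06$, $1.995$ and $1.89$ reported in \cite{PB} all lie in the second range, where an instability that has been suppressed cannot return.

\section{Conclusion}

We have determined exactly when two coupled layers admit two dominant Turing modes of equal height at prescribed wave numbers. The criterion (\ref{crit}) is independent of the wavelength ratio. The diffusion coefficients are unique up to interchange of the layers, and the four polynomial equations of \cite{Castelino,PB} reduce to the single monotone equation (\ref{scalar}). Under (\ref{adm}), $N$ layers realize any $N$ disjoint unstable bands, and more than $N$ is never possible. For the CDIMA reaction with $\beta\le\alpha$, the intensities that allow a Turing--Turing point are given by the cubic inequality (\ref{window}).

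For unequal heights we have proved existence in two regimes, but the constants $\delta$ and $\rho$ are not explicit and uniqueness is not claimed. Some restriction there remains to be understood, and the exact range is an open problem. All our results concern the linear problem. Which pattern is finally selected, for example black eye or honeycomb, depends on the nonlinear terms. The formulae (\ref{formula}) supply the exact codimension-two point at which that analysis begins.

\end{document}
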